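# A short proof of the Arlinskiĭ–Tsekanovskiĭ theorem on Jacobi matrices with rank one imaginary part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlinskiĭ and Tsekanovskiĭ proved that any $n$ points of the open upper half-plane, repetitions allowed, are the eigenvalues of exactly one $n\times n$ dissipative Jacobi matrix. We prove this by an induction whose step consists of one polynomial division and one comparison of distances. The proof uses no function theory, spectral measures, interlacing or continuity of roots. We also give a direct proof of their non-self-adjoint analogue of Stone's theorem.

## 1. Statements

Write $\mathbb C_+=\{z:\operatorname{Im}z>0\}$. A *real Jacobi matrix* is a finite or semi-infinite matrix

$$
H=\begin{pmatrix} b_1&a_1&&\\ a_1&b_2&a_2&\\ &a_2&b_3&\ddots\\ &&\ddots&\ddots\end{pmatrix},
\qquad b_k\in\mathbb R,\quad a_k>0 .
$$

A *dissipative Jacobi matrix* is a matrix $J=H+icE$, where $H$ is a real Jacobi matrix, $c>0$, and $E=\operatorname{diag}(1,0,0,\dots)$ has the same size as $H$.

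The two principal results of [1] are the following.

**Theorem 1** ([1, Theorem 5.1]). *Let $z_1,\dots,z_n\in\mathbb C_+$, not necessarily distinct. There is exactly one $n\times n$ dissipative Jacobi matrix $J$ such that*
$$\det(z-J)=\prod_{j=1}^n(z-z_j).$$

A bounded operator is *prime* if it has no nonzero closed reducing subspace on which it is self-adjoint.

**Theorem 2** ([1, Theorem 6.1]). *Let $A$ be a bounded prime operator on a complex Hilbert space of finite or infinite dimension. Suppose that $(A-A^*)/2i$ is nonnegative and has rank one. Then the matrix of $A$ in some orthonormal basis is a dissipative Jacobi matrix with bounded entries.*

## 2. Earlier proofs and what is new

### Earlier proofs of Theorem 1

The proof in [1] turns the Blaschke product of the $z_j$ into a Herglotz function and represents that function by a measure. It then solves the self-adjoint inverse spectral problem for the measure, and identifies the eigenvalues of the resulting $J$ through the Livšic characteristic function.

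The simplest later proof I know is due to Kozhan and Tyaglov [7, §§2, 5]. They split $h(z)=\prod(z-z_j)$ as $P-icQ$, with $P$ and $Q$ real. By the Hermite–Biehler theorem, which they prove by following the argument of $h$ along the real line, the zeros of $P$ and $Q$ are real, simple and interlacing. The matrix then comes from the classical reconstruction of a Jacobi matrix from two interlacing polynomials (cf. Wendroff [14]).

Theorem 1 is also equivalent to the continued fraction form of the Routh–Hurwitz criterion. That form is due to Wall [13] for real polynomials and to Frank [4] for complex ones; see [11, 12] for the associated matrices. Elementary proofs of Routh's degree reduction are therefore relevant too:

- Holtz [5] proves the Hermite–Biehler theorem and then shows, by counting sign changes, that interlacing survives the reduction.
- Meinsma [8] uses continuity of the roots under a deformation of the polynomial.
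- Schur [10] (see the survey [9]) compares $|h|$ with the modulus of the reflected polynomial and obtains degree reductions containing a free parameter.

### What is new

The contribution is the existence proof in Section 3. The division is Routh's, and both the comparison of moduli and the use of a free parameter go back to Schur. The shortcut, which to my knowledge is new, is the following.

Write $P=(z-b)Q-R$. The induction will discard the imaginary part of the smaller matrix. So it needs $Q-iR/t$ to have its zeros in $\mathbb C_+$ for only **one** value of $t>0$, which we may choose. If $t$ is large, this follows by substituting a zero of $Q-iR/t$ into $h$.

This substitution replaces both theorems used in [7], namely Hermite–Biehler and reconstruction from interlacing zeros. We never locate the zeros of $P$, $Q$ or $R$, and never follow a moving root. Multiple eigenvalues need no separate treatment. Even the facts that $R$ has full degree and a positive leading coefficient come out of the induction. Beyond determinant expansion and division with remainder, the only theorem used is the fundamental theorem of algebra.

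### Theorem 2

The proof in [1] uses spectral measures and Livšic's theorem that the characteristic function determines a prime operator. A shorter known route is to tridiagonalize the real part of $A$; see [6, §3] and [7, §5] for matrices and [3, Remark 8] for operators. Section 4 streamlines that route by applying Gram–Schmidt to $A$ itself, as in Arnoldi's method [2]. I claim no new idea there. It is included so that both theorems have complete elementary proofs.

## 3. Proof of Theorem 1

Let $H$ be an $n\times n$ real Jacobi matrix. Let $P_k$ be the characteristic polynomial of $H$ with its first $k$ rows and columns deleted. Thus $P_k$ is real and monic of degree $n-k$, with $P_{n-1}=z-b_n$ and $P_n=1$. Expansion along the first row gives

$$
\det(z-H-icE)=P_0-icP_1, \tag{1}
$$

$$
P_{k-1}=(z-b_k)P_k-a_k^2P_{k+1}\qquad(1\le k<n). \tag{2}
$$

**Uniqueness.** By (1), the real and imaginary parts of the coefficients of $\det(z-J)$ determine $P_0$ and $cP_1$. Since $P_1$ is monic, they determine $c$ and $P_1$. By (2), dividing $P_{k-1}$ by $P_k$ gives the quotient $z-b_k$ and the remainder $-a_k^2P_{k+1}$. This determines $b_k$, the positive number $a_k$ and the monic polynomial $P_{k+1}$, successively for $k=1,\dots,n-1$. Finally, $P_{n-1}$ determines $b_n$.

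**Existence.** We use induction on $n$. For $n=1$ take $J=(z_1)$.

Let $n\ge2$ and put $c=\sum_j\operatorname{Im}z_j>0$. Separating the real and imaginary parts of the coefficients gives

$$
\prod_j(z-z_j)=P-icQ,\qquad \prod_j(z-\bar z_j)=P+icQ, \tag{3}
$$

where $P$ and $Q$ are real and monic, of degrees $n$ and $n-1$. Divide $P$ by $Q$:

$$
P=(z-b)Q-R,\qquad b\in\mathbb R,\quad R\in\mathbb R[z],\quad \deg R<\deg Q. \tag{4}
$$

Choose $t\ge1$ so large that $|R(z)|<|Q(z)|$ whenever $|z|\ge t$. Put

$$
g=Q-\frac{i}{t}R ,
$$

a monic polynomial of degree $n-1$.

*We claim that every zero $w$ of $g$ lies in $\mathbb C_+$.* We have $R(w)=-itQ(w)$, so $|R(w)|\ge|Q(w)|$ and hence $|w|<t$. Therefore

$$s=w-b+it$$

lies in $\mathbb C_+$. By (4), $P(w)=sQ(w)$, so (3) becomes

$$
\prod_j(w-z_j)=(s-ic)\,Q(w),\qquad \prod_j(w-\bar z_j)=(s+ic)\,Q(w).
$$

The two products cannot both vanish, so $Q(w)\ne0$. Since $s\in\mathbb C_+$, we have $|s-ic|<|s+ic|$. The first product is thus smaller in modulus than the second, and so $|w-z_j|<|w-\bar z_j|$ for some $j$. A point closer to $z_j$ than to $\bar z_j$ lies in $\mathbb C_+$. This proves the claim.

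By induction, $g=\det(z-H'-ic'E)$ for some real Jacobi matrix $H'$ of size $n-1$ and some $c'>0$. Form the $n\times n$ real Jacobi matrix $H$ by adding to $H'$ a new first row and column with

$$
b_1=b,\qquad a_1=\sqrt{tc'}.
$$

Let $P_k$ be the polynomials of $H$. Formula (1), applied to $H'$, reads $g=P_1-ic'P_2$. Comparison with the definition of $g$ gives

$$Q=P_1,\qquad R=tc'P_2=a_1^2P_2.$$

Hence $P=P_0$ by (2) and (4). By (1) and (3),

$$
\det(z-H-icE)=P-icQ=\prod_j(z-z_j).\qquad\blacksquare
$$

## 4. Proof of Theorem 2

Inner products are linear in the first variable. By hypothesis there are a unit vector $e$ and a number $c>0$ with

$$
A-A^*=2ic\,\langle\,\cdot\,,e\rangle e. \tag{5}
$$

Let $K$ be the closed span of $e,Ae,A^2e,\dots$. It is invariant under $A$ and contains $e$, so by (5) it is also invariant under $A^*$. Thus $K^\perp$ reduces $A$. By (5), $A=A^*$ on $K^\perp$. Since $A$ is prime, $K$ is the whole space.

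Apply Gram–Schmidt to $e,Ae,A^2e,\dots$. Stop if a vector lies in the span of its predecessors, since that span is then invariant and equals $K$. We obtain an orthonormal basis $e_1=e,e_2,\dots$ in which $e_k=p_k(A)e$, where $p_k$ has degree $k-1$ and a positive leading coefficient. Consequently the matrix entries $m_{jk}=\langle Ae_k,e_j\rangle$ satisfy

$$
m_{jk}=0\quad\text{if } j>k+1,\qquad m_{jk}>0\quad\text{if } j=k+1.
$$

By (5), $\operatorname{Im}m_{11}=c$, and $m_{jk}=\overline{m_{kj}}$ for all $(j,k)\ne(1,1)$. So $(m_{jk})$ is a dissipative Jacobi matrix. Its entries are bounded by $\|A\|$. $\blacksquare$

## 5. Remarks

**The converse of Theorem 1.** Let $J$ be a finite dissipative Jacobi matrix, and let $Jx=\lambda x$ with $x\neq0$. Then $x_1\ne0$, since otherwise the rows of this equation give $x_2=0$, $x_3=0$, and so on. Hence
$$\operatorname{Im}\lambda\,\|x\|^2=\operatorname{Im}\langle Jx,x\rangle=c|x_1|^2>0.$$
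So the spectrum is a bijection from the $n\times n$ dissipative Jacobi matrices onto the $n$-element multisets in $\mathbb C_+$.

**The lower half-plane.** Conjugating all entries gives Theorem 1 for the lower half-plane, with $c<0$. The proof of Theorem 2 works unchanged for $c<0$. It therefore gives a Jacobi model for every bounded prime operator with rank one imaginary part.

**Reconstruction.** The parameter $t$ is needed only to prove existence. To compute $J$, perform the divisions in the uniqueness proof. For example, the eigenvalues $i,i,2i$ give

$$
(z-i)^2(z-2i)=(z^3-5z)-4i\left(z^2-\tfrac12\right),
$$

$$
z^3-5z=z\left(z^2-\tfrac12\right)-\tfrac92z,\qquad z^2-\tfrac12=z\cdot z-\tfrac12 .
$$

Thus $c=4$, $b_1=b_2=b_3=0$, $a_1^2=9/2$ and $a_2^2=1/2$, in agreement with [1, Example 5.2].

## References

Statement numbers in [1] refer to the arXiv version.

1. Yu. Arlinskiĭ and E. Tsekanovskiĭ, *Non-self-adjoint Jacobi matrices with a rank-one imaginary part*, J. Funct. Anal. 241 (2006), 383–438; arXiv:math/0602033.
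2. W. E. Arnoldi, *The principle of minimized iterations in the solution of the matrix eigenvalue problem*, Quart. Appl. Math. 9 (1951), 17–29.
3. E. B. Davies, *Sectorial perturbations of self-adjoint matrices and operators*, arXiv:1206.1703.
4. E. Frank, *On the zeros of polynomials with complex coefficients*, Bull. Amer. Math. Soc. 52 (1946), 144–157.
5. O. Holtz, *Hermite–Biehler, Routh–Hurwitz, and total positivity*, arXiv:math/0512591.
6. R. Kozhan, *Rank one non-Hermitian perturbations of Hermitian β-ensembles of random matrices*, arXiv:1510.04456.
7. R. Kozhan and M. Tyaglov, *A generalized Hermite–Biehler theorem and non-Hermitian perturbations of Jacobi matrices*, arXiv:2302.07018.
8. G. Meinsma, *Elementary proof of the Routh–Hurwitz test*, Systems Control Lett. 25 (1995), 237–242.
9. M. Nekvinda, *On stable polynomials*, Aplikace matematiky 34 (1989), 177–196.
10. I. Schur, *Über algebraische Gleichungen, die nur Wurzeln mit negativen Realteilen besitzen*, Z. Angew. Math. Mech. 1 (1921), 307–311.
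11. H. R. Schwarz, *Ein Verfahren zur Stabilitätsfrage bei Matrizen-Eigenwertproblemen*, Z. Angew. Math. Phys. 7 (1956), 473–500.
12. M. Tyaglov, *On the spectra of Schwarz matrices with certain sign patterns*, arXiv:1201.0738.
13. H. S. Wall, *Polynomials whose zeros have negative real parts*, Amer. Math. Monthly 52 (1945), 308–322.
14. B. Wendroff, *On orthogonal polynomials*, Proc. Amer. Math. Soc. 12 (1961), 554–555.
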